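# Perceptron density estimation: a short proof using slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerber, Jiang, Polyanskiy and Sun proved that a density fitted to $n$ observations using only halfspace discriminators is close to the truth in total variation. The rate is $n^{-\beta/(2\beta+d+1)}$ for Sobolev densities and $(\log n)^{(d+1)/2}/\sqrt n$ for Gaussian mixtures. We give a short proof of this theorem and of the comparison inequalities behind it. Replacing halfspaces by slabs of a single width yields one smoothing inequality, valid for all square-integrable densities, from which every claim follows by choosing the width. Apart from the standard VC bound, the only tools are Plancherel's theorem and the Cauchy–Schwarz inequality.

## 1 Introduction

Adversarial methods fit a generative model by making it look like the data to every member of a class of discriminators. When that class is small, it is not evident that the fitted model is close to the truth in total variation. Gerber, Jiang, Polyanskiy and Sun [GJPS23] showed that for regular distributions a single threshold neuron is nearly enough. This note proves their result by a shorter route.

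Two classes of distributions on $\mathbb R^d$ are considered (see Section 1.3 for notation).

- $\mathcal P_S(\beta,d,C)$ consists of the distributions $\mu$ on the unit ball that have a square-integrable density and satisfy $\|\mu\|_{\beta,2}<C$.
- $\mathcal P_G(d)$ consists of the laws of $Y+Z$, where $\|Y\|\le1$ and $Z\sim\mathcal N(0,I_d)$ is independent of $Y$.

The *perceptron discrepancy* is
$$\overline{d_H}(\mu,\nu)=\sup_H|\mu(H)-\nu(H)|,$$
where $H$ runs over closed halfspaces. Dropping the absolute value, as in [GJPS23], changes nothing, because the complement of $H$ is an increasing union of closed halfspaces.

Let $\nu_n$ be the empirical measure of $n$ independent draws from $\nu\in\mathcal G$. Let $\tilde\nu\in\mathcal G$ be any measurable estimator with
$$\overline{d_H}(\tilde\nu,\nu_n)\le\inf_{\nu'\in\mathcal G}\overline{d_H}(\nu',\nu_n)+n^{-1/2}.\tag{1.1}$$
Exact minimizers qualify whenever they exist.

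**Theorem 1** ([GJPS23, Theorem 1]). *Let $\beta,C>0$ and $d\ge1$. If $\mathcal G=\mathcal P_S(\beta,d,C)$, then for $n\ge1$*
$$\sup_{\nu\in\mathcal G}\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\le C_1(\beta,d,C)\,n^{-\frac{\beta}{2\beta+d+1}}.$$
*If $\mathcal G=\mathcal P_G(d)$, then for $n\ge2$*
$$\sup_{\nu\in\mathcal G}\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\le C_2(d)\,\frac{(\log n)^{\frac{d+1}2}}{\sqrt n}.$$

Its deterministic counterpart compares the two distances directly.

**Theorem 2** ([GJPS23, Theorem 2]). *Let $\beta>0$ and $d\ge1$. Every $\mu,\nu\in\mathcal P_S(\beta,d,\infty)$ satisfy*
$$\mathsf{TV}(\mu,\nu)^{\frac{2\beta+d+1}{2\beta}}\le C_1(\beta,d)\,\big(\|\mu\|_{\beta,2}^2+\|\nu\|_{\beta,2}^2\big)^{\frac{d+1}{4\beta}}\,\overline{d_H}(\mu,\nu).$$
*Every distinct $\mu,\nu\in\mathcal P_G(d)$ satisfy*
$$\mathsf{TV}(\mu,\nu)\le C_2(d)\,\log\Big(3+\frac1{\mathsf{TV}(\mu,\nu)}\Big)^{\frac{d+1}2}\,\overline{d_H}(\mu,\nu).$$

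The idea of our proof is to slide a slab of width $2/R$ along a direction $v$ and record its $(\mu-\nu)$-mass. The record is small, because a slab is the difference of two halfspaces. It is also the convolution of the projection of $\mu-\nu$ with a box, whose Fourier transform is at least $1/R$ on $[-R,R]$. Halfspaces therefore control all frequencies up to $R$, and regularity controls the rest.

### 1.1 Contributions

We derive both theorems, for both classes, from one inequality (Theorem 3). This removes three parts of the original argument.

1. **The energy distance.** In [GJPS23] the mean-square halfspace discrepancy is identified with the energy distance, and hence with a Fourier integral against the singular weight $\|\omega\|^{-d-1}$. A slab has an integrable profile, so one application of Fubini's theorem replaces this identification. No moment condition or improper integral is needed.

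2. **Interpolation.** The original proof applies Hölder's inequality in frequency. For Gaussian mixtures it lets the Sobolev index grow, estimates the resulting Gamma functions, and combines three separate logarithmic losses. Here the Gaussian case takes two tail bounds at a common radius.

3. **Inverting the comparison.** Our inequality is linear in $\overline{d_H}$, so Theorem 1 follows by taking expectations. No concavity argument or lemma on inverting logarithms is needed.

The second and third savings remain even if the energy identity is quoted as known. The proof also shows where the extra $1$ in the exponent $2\beta+d+1$ comes from, and how slabs remove it (Section 4.2).

### 1.2 Related Work

The closest work is [GJPS23], and we know of no other proof of Theorems 1 and 2. From that paper we keep the passage from $\mathsf{TV}$ to $L^2$ on a ball, the averaging over directions and offsets, and the reduction of estimation to a VC bound. That reduction follows the minimum distance method of Yatracos [Yat85].

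The Fourier ingredients are classical. Bounding a discrepancy from below by its mean square over translations and rotations is the method of Roth and Beck; see [BC87]. Alexander [Ale90] treated halfspaces by integral geometry, and Rogers [Rog00] studied strips. The nearest model for our Lemma 2 is Kolountzakis's argument for lines on a checkerboard [Kol08], which combines Parseval's identity on each ray with a frequency cutoff. Additive bounds with a free cutoff go back to Esseen's smoothing inequality; see the survey [Bob16]. Our contribution is to arrange these ideas around slabs whose width matches the cutoff.

The exponent $(d+1)/2$ also appears in the Sobolev theory of the Radon transform [Nat86] and, in dual form, in the embedding theorem of Mao, Siegel and Xu for shallow networks [MSX24]. These offer other routes to the Sobolev comparison, through Radon estimates or inversion followed by interpolation. For sliced Wasserstein distances, Bobkov and Götze [BG24] and Zighem [Zig26] prove related comparisons. The short argument in [Zig26, Remark 3.5] bounds the Fourier transform pointwise, which in our setting would give $d+2$ in place of $d+1$.

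### 1.3 Notation

The symbol $\lesssim$ hides a constant depending only on $d$. We write $\sigma$ for surface measure on $\mathbb S^{d-1}$ (counting measure if $d=1$), and set
$$\widehat\mu(\omega)=\int e^{-i\langle\omega,x\rangle}\,d\mu(x),\qquad\|\mu\|_{\beta,2}^2=\int\|\omega\|^{2\beta}|\widehat\mu(\omega)|^2\,d\omega .$$
Plancherel's theorem reads $\|\widehat f\|_2^2=(2\pi)^d\|f\|_2^2$. For distributions with densities $p,q$, total variation is $\frac12\|p-q\|_1$.

For a pair of probability distributions $\mu,\nu$, we abbreviate
$$\delta=\overline{d_H}(\mu,\nu),\qquad\eta_L=(\mu+\nu)\{x:\|x\|>L\},$$
$$\lambda_R^2=\int_{\|\omega\|\le R}|\widehat\mu-\widehat\nu|^2\,d\omega,\qquad\rho_R^2=\int_{\|\omega\|>R}|\widehat\mu-\widehat\nu|^2\,d\omega .$$
Thus $\eta_L$ is the tail in space, $\lambda_R$ is the low-frequency part, and $\rho_R$ is the tail in frequency.

### 1.4 Structure

Section 2 proves two lemmas about slabs, and Section 3 combines them into the smoothing inequality. Section 4.1 completes the proofs of Theorems 1 and 2. Section 4.2 and the Appendix contain by-products that the main proof does not use.

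## 2 The Slab Distance

Fix $R\ge1$. For $v\in\mathbb S^{d-1}$ and $b\in\mathbb R$, put
$$A_{v,b}=\{x:\ b-1/R\le\langle v,x\rangle<b+1/R\},\qquad G_v(b)=\mu(A_{v,b})-\nu(A_{v,b}).$$
The *slab distance* is
$$S_R(\mu,\nu)=\Big(\int_{\mathbb S^{d-1}}\int_{\mathbb R}G_v(b)^2\,db\,d\sigma(v)\Big)^{1/2}.$$
For every $x$ and $v$,
$$\int_{\mathbb R}\mathbf 1\{x\in A_{v,b}\}\,db=2/R.\tag{2.1}$$
In particular, the bounded function $G_v$ lies in $L^1(\mathbb R)\cap L^2(\mathbb R)$.

### 2.1 From Perceptron Discrepancy to Slab Distance

**Lemma 1.** *For all probability distributions $\mu,\nu$ and all $L,R\ge1$,*
$$S_R(\mu,\nu)\lesssim\sqrt L\,(\delta+\eta_L).$$

*Proof.* A slab is the difference of two nested closed halfspaces, so $|G_v|\le2\delta$. If $|b|>2L$, then $A_{v,b}$ misses the ball $\{\|x\|\le L\}$. Hence (2.1) gives $\int_{|b|>2L}|G_v|\,db\le2\eta_L$, and
$$\int_{\mathbb R}G_v^2\,db\le4L\cdot(2\delta)^2+2\delta\cdot2\eta_L\le16L(\delta+\eta_L)^2 .$$
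Integrate over $v$. ∎

### 2.2 The Fourier Bound

**Lemma 2.** *For all probability distributions $\mu,\nu$ and all $R\ge1$,*
$$\lambda_R\lesssim R^{\frac{d+1}2}S_R(\mu,\nu).$$

*Proof.* By Fubini's theorem, which (2.1) justifies,
$$\widehat{G_v}(t)=(\widehat\mu-\widehat\nu)(tv)\int_{-1/R}^{1/R}\cos(ts)\,ds .$$
For $|t|\le R$ the cosine is at least $\cos1>1/2$, so $|(\widehat\mu-\widehat\nu)(tv)|\le R\,|\widehat{G_v}(t)|$. Polar coordinates and Plancherel's theorem on the line now give
$$\begin{aligned}\lambda_R^2&=\int_{\mathbb S^{d-1}}\int_0^R|(\widehat\mu-\widehat\nu)(tv)|^2\,t^{d-1}\,dt\,d\sigma(v)\\&\le R^{d+1}\int_{\mathbb S^{d-1}}\|\widehat{G_v}\|_2^2\,d\sigma(v)=2\pi R^{d+1}S_R(\mu,\nu)^2.\qquad∎\end{aligned}$$

## 3 Main Comparison: TV Versus Halfspaces

### 3.1 Arbitrary Square-Integrable Densities

**Theorem 3** (Smoothing inequality). *If $\mu,\nu$ have square-integrable densities, then for all $L,R\ge1$,*
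$$\mathsf{TV}(\mu,\nu)\lesssim(LR)^{\frac{d+1}2}\big(\overline{d_H}(\mu,\nu)+\eta_L\big)+L^{\frac d2}\rho_R .$$

*Proof.* Let $p,q$ be the densities. Cauchy–Schwarz on the ball of radius $L$, followed by Plancherel's theorem, yields
$$\mathsf{TV}(\mu,\nu)\lesssim\eta_L+L^{\frac d2}\|p-q\|_2\lesssim\eta_L+L^{\frac d2}(\lambda_R+\rho_R).\tag{3.1}$$
By Lemmas 1 and 2, $\lambda_R\lesssim R^{\frac{d+1}2}\sqrt L\,(\delta+\eta_L)$. ∎

### 3.2 Smooth Distributions and Gaussian Mixtures

The two classes enter only through their tails.

**Corollary 4.** *There is $c=c(d)\ge1$ such that the following hold for every $R\ge1$. If $\mu,\nu\in\mathcal P_S(\beta,d,\infty)$ and $M^2=\|\mu\|_{\beta,2}^2+\|\nu\|_{\beta,2}^2$, then*
$$\mathsf{TV}(\mu,\nu)\le c\,\big(R^{\frac{d+1}2}\delta+MR^{-\beta}\big).\tag{3.2}$$
*If $\mu,\nu\in\mathcal P_G(d)$, then*
$$\mathsf{TV}(\mu,\nu)\le c\,\big(R^{d+1}\delta+e^{-R^2/10}\big).\tag{3.3}$$

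*Proof.* In the smooth case, the definitions give
$$\eta_1=0,\qquad\rho_R\le\sqrt2\,MR^{-\beta}.\tag{3.4}$$
Apply Theorem 3 with $L=1$.

In the Gaussian case, $\|Y+Z\|^2\le2+2\|Z\|^2$, so $\mathbb E\,e^{\|Y+Z\|^2/8}\le e^{1/4}2^{d/2}$. Also $|\widehat\mu(\omega)-\widehat\nu(\omega)|\le2e^{-\|\omega\|^2/2}$. Markov's inequality and integration give, respectively,
$$\eta_R\lesssim e^{-R^2/8},\qquad\rho_R^2\le4e^{-R^2/2}\int e^{-\|\omega\|^2/2}\,d\omega\lesssim e^{-R^2/2}.\tag{3.5}$$
Apply Theorem 3 with $L=R$, and use $R^{d+1}e^{-R^2/8}\lesssim e^{-R^2/10}$. ∎

## 4 Density Estimation

### 4.1 Proof of Theorem 1 and Theorem 2

It remains to choose $R$.

*Proof of Theorem 1.* We use the VC bound [Ver18, Theorem 8.3.23]: a class $\mathcal A$ of sets of VC dimension $V\ge1$ satisfies
$$\mathbb E\sup_{A\in\mathcal A}|\nu_n(A)-\nu(A)|\le K\sqrt{V/n},$$
where $K$ is absolute. Halfspaces have $V=d+1$. By (1.1) and the triangle inequality,
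$$\mathbb E\,\overline{d_H}(\tilde\nu,\nu)\le2\,\mathbb E\,\overline{d_H}(\nu_n,\nu)+n^{-1/2}\lesssim n^{-1/2}.$$
Now apply Corollary 4 to the pair $(\tilde\nu,\nu)$ and take expectations.

In the smooth case $M\le\sqrt2\,C$, and $R=n^{1/(2\beta+d+1)}$ gives
$$\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\lesssim(1+C)\,n^{-\frac\beta{2\beta+d+1}}.$$
In the Gaussian case, $R=\sqrt{5\log n}$ gives
$$\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\lesssim(\log n)^{\frac{d+1}2}n^{-1/2}.\qquad∎$$

*Proof of Theorem 2.* We may assume $\varepsilon=\mathsf{TV}(\mu,\nu)\in(0,1]$. In each case we choose $R\ge1$ so that the last term in Corollary 4 contributes at most $\varepsilon/2$.

In the smooth case, $\operatorname{Re}\widehat\mu(\omega)\ge\cos1$ for $\|\omega\|\le1$, so $M\ge m$ for some $m=m(\beta,d)>0$. Put $c'=\max(c,1/m)$ and $R=(2c'M/\varepsilon)^{1/\beta}\ge1$. Then (3.2) gives
$$\varepsilon\le2c\,(2c'M/\varepsilon)^{\frac{d+1}{2\beta}}\,\delta,$$
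which rearranges to the first claim.

In the Gaussian case, put $R^2=10\log(2c/\varepsilon)\ge1$. Then (3.3) gives
$$\varepsilon\le2c\,\big(10\log(2c/\varepsilon)\big)^{\frac{d+1}2}\,\delta .$$
Since $\log(2c/\varepsilon)\lesssim\log(3+1/\varepsilon)$, the second claim follows. ∎

### 4.2 Estimating with Slabs

A typical slab has mass of order $1/R$, so its sampling error is of order $(nR)^{-1/2}$. Bounding it by two halfspaces gives only $n^{-1/2}$. This lost factor $\sqrt R$ accounts for the extra $1$ in Theorem 1, and fitting the slab masses directly recovers it.

**Theorem 5.** *Let $n\ge2$, and let $\check\nu\in\mathcal G$ be a measurable estimator with*
$$S_R(\check\nu,\nu_n)\le\inf_{\nu'\in\mathcal G}S_R(\nu',\nu_n)+(nR)^{-1/2}.$$
*The following bounds hold uniformly over $\nu\in\mathcal G$.*

1. *If $\mathcal G=\mathcal P_S(\beta,d,C)$ and $R=n^{1/(2\beta+d)}$, then $\mathbb E\,\mathsf{TV}(\check\nu,\nu)\lesssim(1+C)\,n^{-\beta/(2\beta+d)}$.*
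2. *If $\mathcal G=\mathcal P_G(d)$ and $R=\sqrt{5\log n}$, then $\mathbb E\,\mathsf{TV}(\check\nu,\nu)\lesssim(\log n)^{d/2}/\sqrt n$.*

*Proof.* The variance of $\nu_n(A)$ is at most $\nu(A)/n$. Hence (2.1) gives
$$\mathbb E\,S_R(\nu_n,\nu)^2\le\frac{2\sigma(\mathbb S^{d-1})}{nR}.$$
The triangle inequality for $S_R$ yields $\mathbb E\,S_R(\check\nu,\nu)\lesssim(nR)^{-1/2}$. By Lemma 2, the pair $(\check\nu,\nu)$ satisfies $\mathbb E\,\lambda_R\lesssim R^{d/2}n^{-1/2}$.

Insert this in (3.1). With $L=1$ and (3.4), the risk is $\lesssim R^{d/2}n^{-1/2}+CR^{-\beta}$. With $L=R$ and (3.5), it is $\lesssim R^dn^{-1/2}+e^{-R^2/10}$. The stated choices of $R$ finish the proof. ∎

The first bound is the classical minimax rate [IK83]. Compared with the tuned energy estimators of [GJPS23, Section 4.1], the two bounds save factors of $(\log n)^{\beta/(2\beta+d)}$ and $\sqrt{\log\log n}$. The price is that in the smooth case the slab width depends on $\beta$, whereas the discriminators in that paper do not.

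## 5 Conclusion

The perceptron theorem reduces to two facts about a slab: it is a difference of halfspaces, and it detects every frequency up to the reciprocal of its width. Theorem 3 records the consequence. It applies to any class of square-integrable densities whose tails in space and frequency can be bounded. We have not revisited the results of [GJPS23] on tightness, discrete distributions or two-sample testing.

## Appendix: The Comparison for Generalized Energy Distances

The same cutoff recovers the comparison of [GJPS23, Section 3.2]. For $\gamma\in(0,2)$, and independent $X,X'\sim\mu$ and $Y,Y'\sim\nu$ with finite $\gamma$-th moments, let
$$\mathcal E_\gamma^2=\mathbb E\big[2\|X-Y\|^\gamma-\|X-X'\|^\gamma-\|Y-Y'\|^\gamma\big].$$
By [SR13, Proposition 2],
$$\mathcal E_\gamma^2=\frac{\gamma\,2^{\gamma-1}\,\Gamma(\frac{d+\gamma}2)}{\pi^{d/2}\,\Gamma(1-\frac\gamma2)}\int\frac{|\widehat\mu(\omega)-\widehat\nu(\omega)|^2}{\|\omega\|^{d+\gamma}}\,d\omega .$$
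The prefactor is $\gtrsim\gamma(2-\gamma)$. Writing $\delta_\gamma=\mathcal E_\gamma/\sqrt{\gamma(2-\gamma)}$, we get $\lambda_R\lesssim R^{(d+\gamma)/2}\delta_\gamma$.

Combine this with (3.1), (3.4) and (3.5). Then (3.2) and (3.3) hold with their first terms replaced by $R^{(d+\gamma)/2}\delta_\gamma$ and $R^{d+\gamma/2}\delta_\gamma$, respectively. With $\varepsilon=\mathsf{TV}(\mu,\nu)>0$, the choices of $R$ in the proof of Theorem 2 give
$$\varepsilon^{\frac{2\beta+d+\gamma}{2\beta}}\le C(\beta,d)\,M^{\frac{d+\gamma}{2\beta}}\,\delta_\gamma\quad\text{on }\mathcal P_S(\beta,d,\infty),$$
$$\varepsilon\le C(d)\,\log(3+1/\varepsilon)^{\frac{2d+\gamma}4}\,\delta_\gamma\quad\text{on }\mathcal P_G(d).$$
The constants are uniform in $\gamma$ because the exponents stay bounded.
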